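# Tight Bounds for Discovery through Gossip

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two gossip processes by which the vertices of a network learn of each other. In each round of *push*, every vertex joins two random neighbours by an edge. In each round of *pull*, every vertex connects to a random neighbour of a random neighbour. Haeupler, Pandurangan, Peleg, Rajaraman and Sun showed that both processes make any connected graph on $n$ vertices complete within $O(n\log^2 n)$ rounds, and that $\Omega(n\log n)$ rounds can be necessary. They left this gap open.

We prove that $O(n\log n)$ rounds suffice for both processes. For pull we determine the worst case asymptotically: it is $(5/4+o(1))\,n\log n$. The same holds for push on graphs of minimum degree $n^{1-o(1)}$, whereas on general graphs push may need $(3/2-o(1))\,n\log n$ rounds. For pull on strongly connected digraphs we improve the upper bound from $O(n^2\log n)$ to the optimal $O(n^2)$.

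The proofs build on the round-based method of Daknama, Panagiotou and Reisser for rumour spreading, which combines self-bounding functions, the regularity lemma and linear recursions.

## 1 Introduction

A participant in a large decentralized network usually knows only a few of the others, and can contact only those. The task of letting everybody learn of everybody else is called resource discovery [5]. Haeupler, Pandurangan, Peleg, Rajaraman and Sun [4] introduced two gossip processes for it, which also model how acquaintances form in social networks.

Both processes start from a connected graph and add edges in rounds. In *push* (triangulation), every vertex draws two of its neighbours independently and uniformly at random and joins them by an edge. In *pull* (the two-hop walk), every vertex $x$ draws a uniformly random neighbour $w$, then a uniformly random neighbour $y$ of $w$, and adds the edge $xy$. All draws refer to the graph at the beginning of the round. Loops and repeated edges are discarded. Pull is also defined on digraphs, with out-neighbours in place of neighbours.

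For $\mathcal P\in\{push,pull\}$, the *runtime* $T_{\mathcal P}(G)$ is the number of rounds until the process started from $G$ has produced the complete graph or digraph. It is shown in [4] that the worst-case runtime on $n$ vertices lies between

- $\Omega(n\log n)$ and $O(n\log^2 n)$ for both processes on connected graphs, and
- $\Omega(n^2)$ and $O(n^2\log n)$ for pull on strongly connected digraphs.

**Contribution & Related Work.** To our knowledge these bounds have not been improved since. We close both gaps, and we find the leading constant for pull on graphs.

Faster discovery is possible if a vertex may forward its whole list of contacts. The Name-Dropper algorithm of Harchol-Balter, Leighton and Lewin [5] takes $O(\log^2 n)$ rounds; see [6, 3] for later algorithms. Push and pull instead create at most $n$ edges per round. The analysis in [4] shows that the minimum degree grows by a constant factor every $O(n\log n)$ rounds. We keep this measure of progress, but show that such a step costs only $O(n+\delta\log n)$ rounds at minimum degree $\delta\le n/10$.

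We take two ideas from the work of Daknama, Panagiotou and Reisser [2] on rumour spreading in irregular graphs.

- They observed that the progress made in one round is a *self-bounding function* of the random choices, so that on every graph its variance is at most its mean. The same is true here, although the graph changes. Expected values thus suffice to follow all our counts over many rounds.
- On dense graphs they used the *regularity lemma* to reduce the process to a linear recursion of bounded dimension, and bounded its growth rate from below. We use the regularity lemma to reduce to boundedly many cuts. The numbers of edges across each cut obey a linear recursion with growth rate at least $(8-o(1))/n$, which leads to the constant $5/4$.

The main further ingredient is that a nearly closed clique absorbs many outside vertices in parallel.

### 1.1 Results

Our first result determines the order of the worst-case runtime.

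**Theorem 1.1.** *There is a constant $C$ such that for every connected graph $G$ with $n\ge2$ vertices and $\mathcal P\in\{push,pull\}$ we have $T_{\mathcal P}(G)\le Cn\log n$ with probability at least $1-n^{-5}$.*

The next result gives leading constants. We write whp for "with probability $1-o(1)$ as $n\to\infty$".

**Theorem 1.2.** *There is a constant $C$ such that the following holds. Let $G_n$ be a connected graph with $n$ vertices and minimum degree $\delta_n$. Then whp*

(a) $T_{pull}(G_n)\le (5/4+o(1))\,n\log n$,

(b) $T_{push}(G_n)\le (5/4+o(1))\,n\log n+Cn\log(n/\delta_n)$.

The constant $5/4$ cannot be improved, and the last term in (b) cannot be omitted.

**Theorem 1.3.**

(a) *Let $G_n$ consist of cliques with $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ vertices, joined by one edge. Then for both processes whp $T_{\mathcal P}(G_n)\ge(5/4-o(1))\,n\log n$.*

(b) *For every $\varepsilon>0$ there are connected graphs $G_n$ with $n$ vertices such that whp $T_{push}(G_n)\ge(3/2-\varepsilon)\,n\log n$.*

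Hence push is slower than pull in the worst case. We do not determine the worst-case constant of push over all connected graphs, and conjecture that it is $3/2$. Our last result matches the lower bound of [4] for digraphs.

**Theorem 1.4.** *There is a constant $C$ such that for every strongly connected digraph $G$ with $n\ge2$ vertices we have $T_{pull}(G)\le Cn^2$ with probability at least $1-n^{-5}$.*

All upper bounds also hold in expectation, since after a failure they can be applied again to the current graph.

**Outline.** Section 2 contains the concentration tools and the application of the regularity lemma. Theorems 1.1 and 1.2 are proved in Subsections 3.1 and 3.2, Theorem 1.3 in Subsections 3.3 and 3.4, and Theorem 1.4 in Subsection 3.5.

**Further Notation.** Logarithms are natural. We assume that $n$ is large; bounded $n$ only affects the constants. We write $V$ for the vertex set, $N(v)$ and $d(v)$ for the current neighbourhood and degree of $v$, and $N[v]=N(v)\cup\{v\}$.

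A *walk* is a triple $(x,w,y)$ with $w\in N(x)$ and $y\in N(w)$. In each round every vertex independently draws one walk, whose ends are then joined. The walk $(x,w,y)$ is drawn by $w$ in push and by $x$ in pull. This happens with probability
$$\pi(x,w,y)=\frac1{d(w)^2}\quad\text{(push)},\qquad \pi(x,w,y)=\frac1{d(x)d(w)}\quad\text{(pull)}.$$
We call $\pi$ the *weight* of the walk. The weight of a set of walks is the sum of their weights, and the weight of a pair $\{x,y\}$ is that of all walks with these ends. If the minimum degree is at least $\delta$, then $n^{-2}\le\pi\le\delta^{-2}$.

We write wvhp ("with very high probability") for statements that follow from estimates failing with probability $O(n^{-10})$ each. No proof uses more than $n^4$ such estimates, so the total failure probability is $O(n^{-6})$.

## 2 Tools & Techniques

**Self-bounding functions.** A function $f\ge0$ of $n$ variables is *self-bounding* if there are functions $f_i$, not depending on the $i$th variable, with $0\le f-f_i\le1$ for all $i$ and $\sum_i(f-f_i)\le f$. The following inequality strengthens the variance bound used in [2].

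**Lemma 2.1** (Boucheron, Lugosi and Massart [1]). *If $Z$ is a self-bounding function of independent random variables, then $\mathbb E[e^{\lambda Z}]\le\exp((e^\lambda-1)\mathbb E[Z])$ for all $\lambda\in\mathbb R$.*

Before a round, choose a set of walks and give each of them a label. These choices may depend on the past. We call the number of distinct labels on the walks drawn in that round a *count*. Means of counts are always conditional on the past.

**Lemma 2.2.** *Let $Z$ be a count with mean $\mu$, and let $\pi_a$ be the weight of the walks with label $a$. Conditionally on the past,*

(a) $\mathbb E[e^{\lambda Z}]\le\exp((e^\lambda-1)\mu)$ *for all* $\lambda\in\mathbb R$,

(b) $\sum_a(1-e^{-\pi_a})\le\mu\le\sum_a\pi_a$.

*Proof.* For (a) we argue as in [2]. Ignoring the draw of one vertex lowers $Z$ by one if that vertex alone drew its label, and leaves $Z$ unchanged otherwise. There are at most $Z$ vertices of the first kind. So $Z$ is self-bounding and Lemma 2.1 applies.

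For (b), let $\pi_{a,v}$ be the probability that $v$ draws label $a$. The label is missed with probability $\prod_v(1-\pi_{a,v})$, which lies between $1-\pi_a$ and $e^{-\pi_a}$. ∎

Thus $\mu$ is at least half the total weight if all $\pi_a\le1$, and it is $1-o(1)$ times the total weight if all $\pi_a=o(1)$. The next three lemmas extend Lemma 2.2 to many rounds.

**Lemma 2.3.** *Let $Z_1,\dots,Z_t$ be counts in consecutive rounds, with means $\mu_1,\dots,\mu_t$. For every $M>0$,*
$$\mathbb P\Big[\sum\mu_s\ge M,\ \sum Z_s\le M/2\Big]\le e^{-M/8},\qquad \mathbb P\Big[\sum\mu_s\le M,\ \sum Z_s\ge 2M\Big]\le e^{-M/3}.$$

*Proof.* By Lemma 2.2(a), $\exp(\lambda\sum Z_s-(e^\lambda-1)\sum\mu_s)$ is a supermartingale. Apply Markov's inequality with $\lambda=-\log 2$ and with $\lambda=\log2$. ∎

We may stop at any stopping time by choosing no walks afterwards. In particular, suppose that a quantity gains a count of mean at least $\mu$ in every round in which it is below $k$, where $k\ge40\log n$. Then wvhp it reaches $k$ within $\lceil 2k/\mu\rceil$ rounds.

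**Lemma 2.4.** *Let $0<p<1$ and $0<\rho\le1$, and let $\sigma$ be a stopping time. Let $m_0\le m_1\le\cdots$ be positive integers such that for $t<\sigma$ the increment $m_{t+1}-m_t$ is at least a count of mean at least $\rho m_t$. Then, given $m_0$,*
$$\mathbb P[\sigma\ge t,\ m_t\le M]\le C_p\Big(\frac M{m_0}e^{-\rho(1-\rho)t}\Big)^p,$$
*where $C_p$ depends only on $p$.*

*Proof.* The function $\Phi(m)=\int_0^1s^{m-p-1}(1-s)^{p-1}\,ds$ is decreasing and of order $m^{-p}$. If $Z$ is a count of mean at least $\rho m$, then Lemma 2.2(a) gives
$$\mathbb E[s^Z]\le e^{-\rho m(1-s)}\le1-\rho m(1-s)+\rho^2m^2(1-s)^2/2 .$$
Under the beta density proportional to the integrand, $1-s$ has mean $p/m$ and second moment at most $2p/m^2$. Hence $\mathbb E[\Phi(m+Z)]\le(1-p\rho(1-\rho))\Phi(m)$. Iterate and apply Markov's inequality. ∎

**Lemma 2.5.** *Fix $c>0$, and let $\sigma$ be a stopping time. Suppose that $M_0\to\infty$ and that for $s<\sigma$ the decrement $M_s-M_{s+1}$ is a count of mean at most $\rho_sM_s$, where the $\rho_s$ are deterministic and uniformly $o(1)$. If $\sum_{s<t}\rho_s\le(1-c)\log M_0$, then $\mathbb P[\sigma\ge t,\ M_t=0]=o(1)$.*

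*Proof.* Fix $\lambda>0$ with $e^\lambda(1-c)<1$, and put $\lambda_s=\lambda\prod_{s\le i<t}(1-e^\lambda\rho_i)$. We have $e^x-1\le e^\lambda x$ on $[0,\lambda]$. So Lemma 2.2(a) shows that $e^{-\lambda_sM_s}\mathbf 1[\sigma\ge s]$ is a supermartingale. The probability in question is therefore at most $e^{-\lambda_0M_0}$, and $\lambda_0M_0\to\infty$. ∎

**Dense graphs.** The *density* of a pair $(X,Y)$ of disjoint vertex sets is $e(X,Y)/(|X||Y|)$, where $e(X,Y)$ is the number of edges between them. The pair is *$\xi$-regular* if its density changes by at most $\xi$ when $X$ and $Y$ are replaced by subsets of sizes at least $\xi|X|$ and $\xi|Y|$.

**Lemma 2.6** (Szemerédi's regularity lemma, see [7]). *For every $\xi>0$ there is $K_0$ such that the vertex set of every large graph has a partition into $k$ parts, $1/\xi\le k\le K_0$, whose sizes differ by at most one and in which all but $\xi k^2$ pairs of parts are $\xi$-regular.*

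Given $\alpha>0$, call a partition $V=A\cup B$ into nonempty sets a *cohesive cut* if every vertex has at least $\alpha n/4$ neighbours on its own side.

**Lemma 2.7.** *For $0<\alpha\le1/10$ and $0<\gamma<1$ there are $\beta,K>0$ with the following property. Every large graph $G$ of minimum degree at least $\alpha n$ has a family of at most $K$ cohesive cuts such that, if edges are added until each of these cuts has at least $\gamma n^2$ edges, then*
$$e(W,V\setminus W)\ge\beta n^2\qquad\text{whenever }\alpha n\le|W|\le(1-\alpha)n .$$

*Proof.* Apply Lemma 2.6 with $\xi=\alpha\gamma/50$, and put $\beta=\alpha\xi/(10K_0^2)$. Call a part *good* if it lies in a regular pair of density at least $\alpha/2$. By the minimum degree condition, a part that is not good lies in at least $\alpha k/4$ irregular pairs. So such parts contain at most $9\xi n/\alpha$ vertices in total.

Call $W$ *sparse* if $\alpha n\le|W|\le(1-\alpha)n$ and $e_G(W,V\setminus W)<\beta n^2$. Only sparse sets need to be considered. Let $V_i$ be a good part with partner $V_j$, and suppose that both $W$ and its complement contain at least $\xi|V_i|$ vertices of $V_i$. One of them contains half of $V_j$, so
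$$e_G(W,V\setminus W)\ge(\alpha/2-\xi)\,\xi|V_i||V_j|/2\ge\beta n^2.$$
Consequently every sparse set differs from some union of parts in at most $10\xi n/\alpha=\gamma n/5$ vertices.

For each union of parts that is this close to a sparse set, choose one such sparse set $W'$. Let $A$ consist of the vertices with at least half of their neighbours in $W'$. Each vertex of $A\triangle W'$ has at least $\alpha n/2$ edges across the cut defined by $W'$. Hence $|A\triangle W'|\le4\beta n/\alpha\le\xi n$, and $(A,V\setminus A)$ is cohesive.

This defines at most $2^{K_0}$ cuts, and every sparse $W$ satisfies $|W\triangle A|\le\gamma n/2$ for one of them. Moving a vertex changes a cut by at most $n$ edges. So in the enlarged graph $e(W,V\setminus W)\ge\gamma n^2/2\ge\beta n^2$. ∎

## 3 Proofs

### 3.1 Proof of Theorems 1.1 and 1.2, first part: the minimum degree becomes linear

**Proposition 3.1.** *There is an absolute constant $C$ such that the following holds for every fixed $0<\alpha\le1/10$. Let $G$ be connected with minimum degree $\delta_0$. Then wvhp the minimum degree is at least $\alpha n$ after $C\alpha n\log n$ rounds of pull, and after $C\alpha n\log n+Cn\log(n/\delta_0)$ rounds of push.*

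We first describe the idea. Let the degree of $u$ be close to the minimum degree $\delta$. If many neighbours of $u$ have many neighbours outside $N(u)$, then $d(u)$ grows quickly. Otherwise $N(u)$ is almost a clique of vertices of small degree. In such a clique, an outside vertex known to one member becomes known to many within $O(\delta\log n)$ rounds. It thus suffices to bring in $\Omega(\delta)$ outside vertices once each, which takes $O(n)$ rounds. The difficulty is that members of the clique may acquire a large degree in the meantime and stop passing on what they know.

Put $\eta=10^{-4}$ and $k_0=\lceil10^6\log n\rceil$. Suppose that at time $0$ the minimum degree is $\delta$, where $k_0\le\delta\le n/10$. Let $\kappa=n$ for push and $\kappa=\delta$ for pull. Call a vertex *light* while its degree is at most $2\delta$. Then
$$\pi(x,w,y)\ge\frac1{2\kappa\, d(w)}\ \text{ if $x$ is light},\qquad \pi(x,w,y)\ge\frac1{4\delta^2}\ \text{ if $x$ and $w$ are light}.\tag{3.1}$$

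Fix a vertex $u$ of degree less than $(1+\eta/2)\delta$, and let $A$ be its neighbourhood at time $0$. Thus $\delta\le|A|\le1.01\delta$. A vertex of $A$ is *open* once it has at least $\eta\delta$ neighbours outside $A$. Let $\sigma$ be the first time at which at least $\eta\delta$ vertices are open.

**Lemma 3.2.** *Wvhp $d(u)\ge(1+\eta/2)\delta$ at time $\sigma+O(\kappa)$.*

*Proof.* While $d(u)<(1+\eta/2)\delta$ we have $|N[u]\setminus A|\le2\eta\delta/3$. Let $w$ be open, with $b\ge\eta\delta$ neighbours outside $A$. Then $d(w)\le2b/\eta$, and $w$ has at least $b/3\ge\eta d(w)/6$ neighbours outside $N[u]$.

By (3.1), after time $\sigma$ the walks $(u,w,y)$ with $w$ open and $y\notin N[u]$ have weight at least $\eta^2\delta/(12\kappa)$. Label them by $y$. Each label has weight at most $|A|/\delta^2\le1$. The claim follows from Lemmas 2.2 and 2.3. ∎

It remains to bound $\sigma$. Call a vertex *attached* if it has at least $\delta/2$ neighbours in $A$. Let $Q$ be the set of vertices of $A$ that are not open at time $0$. A vertex of $A$ that is not open is light and attached. Hence all vertices of $Q$ are attached, and

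$$\text{before time $\sigma$, all but fewer than $\eta\delta$ vertices of $A$ are light members of $Q$.}\tag{3.2}$$

**Lemma 3.3.** *Suppose that at some time there are edges $w_1y_1,\dots,w_\ell y_\ell$, where $\ell\le\delta/100$, the $w_i$ are distinct and attached, and the $y_i$ are distinct. Then wvhp the following holds $O(\delta\log n)$ rounds later. Either $\sigma$ has occurred, or all but $9h$ of the $y_i$ have at least $\delta/20$ neighbours in $A$. Here $h$ is the number of vertices in $Q\cup\{w_1,\dots,w_\ell\}$ that are no longer light.*

*Proof.* Put $a_0=1$, $a_1=\lceil40\log n\rceil$ and $a_{j+1}=2a_j$ for $j\ge1$. Let $J$ be the last index with $a_J\le\delta/10$, so that $a_J>\delta/20$. For $1\le j\le J$, stage $j$ lasts $100\delta a_j/a_{j-1}$ rounds. This is $O(\delta\log n)$ rounds in total. All estimates below are made before time $\sigma$.

For each $y=y_i$ that has survived so far, we construct in stage $j$ a set $H_j(y)$ of $a_j$ attached neighbours, starting from $H_0(y_i)=\{w_i\}$. We put a vertex $x\in Q\setminus\{y\}$ into $H_j(y)$ if it is light at the start of a round in which a walk $(x,w,y)$ with $w\in H_{j-1}(y)$ is drawn. We stop when $a_j$ vertices have been collected. We say that $y$ *dies* in stage $j$ if more than half of $H_{j-1}(y)$ is not light at the end of this stage.

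*The sets fill up.* While $H_j(y)$ is not full, (3.2) shows that every $w\in H_{j-1}(y)$ has at least $\delta/2-\eta\delta-\delta/10-1\ge\delta/3$ neighbours $x$ that could be added. If at least half of $H_{j-1}(y)$ is light, then by (3.1) the corresponding walks have weight at least $a_{j-1}/(24\delta)$. Labelled by $x$, they give a count of mean at least $a_{j-1}/(48\delta)$. These means sum to at least $2a_j$ over the stage. By Lemma 2.3, wvhp $y$ dies or $|H_j(y)|=a_j$.

*The sets overlap little.* Fix $x\in Q$. The walks that can put $x$ into some $H_j(y)$ have weight at most $\ell a_{j-1}/\delta^2$ per round, and hence at most $a_j$ over the stage. By Lemma 2.3, wvhp $x$ lies in at most $2a_j$ of the sets $H_j(y)$.

*Few vertices die.* At most $h$ of the $y_i$ die in stage $1$. Let $h_j$ be the number of vertices of $Q$ that cease to be light in stage $j$. If $y$ dies in stage $j\ge2$, then more than $a_{j-1}/2$ members of $H_{j-1}(y)$ ceased to be light in stage $j-1$ or $j$. Each of them lies in at most $2a_{j-1}$ such sets. So at most $4(h_{j-1}+h_j)$ vertices die in stage $j$, and at most $9h$ die altogether. Every survivor has at least $a_J>\delta/20$ neighbours in $A$. ∎

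**Lemma 3.4.** *Wvhp $\sigma=O(\kappa+\delta\log n)$.*

*Proof.* We assume throughout that $\sigma$ has not yet occurred. Call $z$ a *source* if it has at least $\delta/20$ neighbours in $A$ and at least $\delta/2$ neighbours outside $A$. A source remains a source.

We first find one. At time $0$, each attached vertex has at least $\delta/3$ neighbours in $Q$, while at most $1.01\eta\delta^2$ edges join $Q$ to $V\setminus A$. So there are at most $3\delta<n$ attached vertices. By connectivity there is an edge $wy$ with $w$ attached and $y$ not attached. Then $y$ has at least $\delta/2$ neighbours outside $A$.

Apply Lemma 3.3 to this single edge. If $h=0$, then $y$ becomes a source. If $h\ge1$, then some attached vertex has degree above $2\delta$, and that vertex is a source. So after $O(\delta\log n)$ rounds there is a source $z$.

Next we build a matching of size $\ell=\lfloor\delta/100\rfloor$ between $Q$ and $V\setminus A$. While the matching is smaller, $z$ has at least $\delta/30$ unmatched light neighbours $x\in Q$, by (3.2). It also has at least $d(z)/4$ unmatched neighbours $y\notin A$. By (3.1), the walks $(x,z,y)$ have weight at least $\delta/(240\kappa)$, and drawing any of them extends the matching. Giving them all the same label, we see from Lemmas 2.2 and 2.3 that the matching is complete after $O(\kappa)$ rounds.

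Finally, apply Lemma 3.3 to this matching. By (3.2) we have $h<\eta\delta$. So at least $\ell-9\eta\delta\ge\delta/200$ vertices outside $A$ each have at least $\delta/20-\eta\delta\ge\delta/25$ neighbours in $A$ that are not open. This gives at least $2\eta\delta^2$ edges. But the vertices of $A$ that are not open send at most $1.01\eta\delta^2$ edges out of $A$. Hence $\sigma$ must have occurred by then. ∎

*Proof of Proposition 3.1.* Suppose first that $d(u)<k_0$. By connectivity, some neighbour $w$ of $u$ has $b\ge1$ neighbours outside $N[u]$, and $d(w)\le b+k_0$. The walks $(u,w,y)$ with $y\notin N[u]$ have weight at least $1/(k_0(k_0+1))$ in pull. In push their weight is $b/d(w)^2\ge\min\{1/(4k_0^2),1/(2n)\}$.

By Lemma 2.3, the minimum degree wvhp reaches $k_0$ after $O(\log^3n)$ rounds of pull or $O(n\log n)$ rounds of push. This step is needed only if $\delta_0<k_0$, and then $\log n\le2\log(n/\delta_0)$.

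From then on, apply Lemmas 3.2 and 3.4 to all $u$. They show that the minimum degree grows from $\delta$ to at least $(1+\eta/2)\delta$ in $O(\kappa+\delta\log n)$ rounds. We need $O(\log(n/\delta_0))$ such phases to reach $\alpha n$, and the values of $\delta$ in these phases sum to $O(\alpha n)$. ∎

### 3.2 Proof of Theorems 1.1 and 1.2, second part: sparse cuts fill up

In this subsection $0<\alpha\le1/10$ is fixed, and implicit constants may depend on it.

**Proposition 3.5.** *Let $G$ be connected with minimum degree at least $\alpha n$. For both processes the minimum degree is at least $(1-\alpha)n$ wvhp after $O(n\log n)$ rounds, and whp after $(1/4+o(1))\,n\log n$ rounds.*

Fix a cohesive cut $(A,B)$, and let $m_t\ge1$ be the number of *cross edges* at time $t$. The *cross-degree* of a vertex is the number of cross edges at it. A cross edge $xy$ produces new ones $x'y$ and $xy'$, where $x'$ and $y'$ are neighbours of $x$ and $y$ on their own sides. We will see that this typically happens at a total rate of at least $2/|A|+2/|B|\ge8/n$. So about $\frac n8\log(n^2)$ rounds make the cut dense.

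We label walks by their pair of ends. Every pair has weight at most $2/(\alpha^2n)=o(1)$, so the mean of a count is $1-o(1)$ times the total weight. A walk with ends on different sides contains exactly one cross edge. We can therefore add up the contributions of the cross edges. Put $\gamma=\alpha^2/128$.

**Lemma 3.6.** *For $M\le\gamma n^2$,*
$$\mathbb P[m_t<M]=O\Big(\big(Me^{-\alpha t/(20n)}/m_0\big)^{1/2}\Big).$$

*Proof.* Suppose that there are $m\le\gamma n^2$ cross edges. Each side has at most $8m/(\alpha n)$ vertices of cross-degree at least $\alpha n/8$. At most $64m^2/(\alpha n)^2\le m/2$ cross edges join two such vertices.

Every other cross edge $xy$ has an end, say $y$, of smaller cross-degree. Then $x$ has at least $\alpha n/8$ neighbours $x'$ on its own side that are not adjacent to $y$. The walks $(x',x,y)$ and $(y,x,x')$ have total weight at least $\alpha/(4n)$. So the number of new cross edges has mean at least $\alpha m/(10n)$. Apply Lemma 2.4 with $p=1/2$. ∎

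To obtain the sharp rate, we distinguish cross edges by whether they have an end of large cross-degree. Put $D=n\exp(-(\log n)^{2/3})$ and $\tau=\lceil n\sqrt{\log n}\,\rceil$.

**Lemma 3.7.** *If $\log^2n\le m_0\le D^2/2$, then with probability $1-O(1/\log n)$,*
$$m_{n+\tau}\ge m_0\exp\big((8-o(1))\sqrt{\log n}\big).$$

*Proof.* If $m_t$ exceeds $nD$ we are done, so we stop at that time. Let $R$ be the set of vertices of cross-degree at least $D$ at time $0$. Each side contains at most $m_0/D$ of them. Hence $|R|\le D$, and at most $m_0/2$ cross edges have both ends in $R$ at time $0$.

We claim that wvhp all vertices outside $R$ keep cross-degree at most $n/\log n$ until time $n+\tau$. Suppose that $v$ has cross-degree at most $b$ at some time, where $b\ge D$. Until this degree exceeds $2b$, at most $2(2bn+nD)$ walks join $v$ to the other side. Their weight is at most $6b/(\alpha^2n)$. By Lemma 2.3, wvhp the cross-degree of $v$ is at most $2b$ after $\lfloor\alpha^2n/12\rfloor$ further rounds. By induction it stays below $D\cdot2^{O(\sqrt{\log n})}\le n/\log n$. We also stop if the claim fails.

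Let $X$ be the number of cross edges with exactly one end in $R$ at time $0$. Let $Y_t$ be the number of cross edges with no end in $R$ at time $t$. Then $X+Y_0\ge m_0/2$. We show that the conditional expectation satisfies
$$\mathbb E[Y_{t+1}-Y_t]\ge\frac{\alpha}{5n}X+\frac{8-o(1)}n\,Y_t.\tag{3.3}$$

Let $xy$ be a cross edge with $x\in R$ and $y\notin R$. Then $x$ has at least $\alpha n/8$ neighbours on its own side that are neither in $R$ nor adjacent to $y$. As in Lemma 3.6, this contributes weight at least $\alpha/(4n)$, which gives the first term.

Now let $xy$ be a cross edge with $x\in A\setminus R$ and $y\in B\setminus R$. All but $o(n)$ neighbours $x'$ of $x$ lie in $A\setminus R$ and are not adjacent to $y$. Vertices of $A\setminus R$ have degree at most $(1+o(1))|A|$, and likewise for $B$. So the walks $(x',x,y)$ and $(y,x,x')$ have total weight at least
$$\frac{2-o(1)}{|A|}\quad\text{(push)},\qquad(1-o(1))\Big(\frac1{|A|}+\frac1{|B|}\Big)\quad\text{(pull)}.$$
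Adding the walks with middle vertex $y$, we obtain for both processes at least
$$(2-o(1))\Big(\frac1{|A|}+\frac1{|B|}\Big)\ge\frac{8-o(1)}n.$$
This proves (3.3).

Either $Y_0\ge m_0/4$ or $X\ge m_0/4$. In both cases wvhp $Y_n\ge\alpha m_0/40$, by (3.3) and Lemma 2.3. Then Lemma 2.4 with $p=1/2$ shows that, with probability $1-O(1/\log n)$,
$$Y_{n+\tau}\ge Y_n\,e^{(8-o(1))\tau/n}/\log^2n .$$
The lemma follows. ∎

*Proof of Proposition 3.5.* Take the family of cuts given by Lemma 2.7. By Lemma 3.6, wvhp all of them have at least $\gamma n^2$ edges after $O(n\log n)$ rounds.

For the sharper bound, consider one of these cuts. By Lemma 3.6, whp it has at least $\log^2n$ edges after $\tau$ rounds. We then apply Lemma 3.7 at most $(1/4+o(1))\sqrt{\log n}$ times, until it has more than $D^2/2$ edges. By Lemma 3.6, whp $\lceil n(\log n)^{3/4}\rceil$ further rounds bring it to $\gamma n^2$ edges. The total is $(1/4+o(1))\,n\log n$ rounds, and the number of cuts is bounded.

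From then on, let $u$ be any vertex with $d(u)<(1-\alpha)n$. Lemma 2.7 with $W=N(u)$ gives at least $\beta n^2-n$ walks $(u,w,y)$ with $y\notin N[u]$. So $u$ gains at least $\beta/2$ neighbours per round in expectation. By Lemma 2.3, wvhp all degrees reach $(1-\alpha)n$ after $O(n)$ more rounds. ∎

*Proof of Theorems 1.1 and 1.2.* Apply Propositions 3.1 and 3.5 in turn. Afterwards any two vertices have at least $(1-2\alpha)n$ common neighbours, so every pair has weight at least $2(1-2\alpha)/n$. The probability that some edge is missing $t$ rounds later is at most $n^2e^{-2(1-2\alpha)t/n}$.

For Theorem 1.1, take $\alpha=1/10$ and $t=\lceil5n\log n\rceil$. For Theorem 1.2, take $t=\lceil(1+3\alpha)n\log n\rceil$, for which the bound is $o(1)$. The total time for pull is then at most $(5/4+(C+3)\alpha+o(1))\,n\log n$, and push needs at most $Cn\log(n/\delta_n)$ more. The constant $C$ of Proposition 3.1 does not depend on $\alpha$, so we may let $\alpha\to0$. ∎

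### 3.3 Proof of Theorem 1.3(a): two cliques merge slowly

Fix a small $\varepsilon>0$, and let $m_t$ be the number of edges between the two cliques. Every walk has weight at most $(4+o(1))/n^2$. Every cross edge lies in at most $2n$ walks with ends on different sides. Hence $\mathbb E[m_t]\le(1+(8+o(1))/n)^t$. At time $t_1=\lfloor(1/4-\varepsilon)n\log n\rfloor$ this is $o(n^2)$, so whp at least $n^2/5$ edges are missing.

Every pair has weight at most $9/n$ at all times. By Proposition 3.5, whp the minimum degree is at least $(1-\varepsilon)n$ at time $t_2=\lceil(1/4+\varepsilon)n\log n\rceil$. From then on every pair has weight at most $2/((1-\varepsilon)^2n)$.

Put $t_3=t_2+\lfloor(1-20\varepsilon)n\log n\rfloor$. Over the rounds from $t_1$ to $t_3$, these bounds on the weights sum to at most
$$\Big(18\varepsilon+\frac{2(1-20\varepsilon)}{(1-\varepsilon)^2}+o(1)\Big)\log n\le(2-18\varepsilon+o(1))\log n .$$
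Apply Lemma 2.5 to the number of missing edges. It shows that whp the graph is not complete at time $t_3\ge(5/4-20\varepsilon)n\log n$. ∎

### 3.4 Proof of Theorem 1.3(b): pendant vertices slow down push

Fix a small $\varepsilon>0$ and put $k=\lfloor n^{1-10\varepsilon}\rfloor$. Let $G_n$ consist of a clique $K$ on $n-k$ vertices and a set $P$ of $k$ further vertices, each joined to its own vertex of $K$. We prove the lower bound $(3/2-7\varepsilon)\,n\log n$, which suffices.

Call a vertex *low* while its degree is less than $L=n^{1-2\varepsilon}$. Put
$$t_1=\lfloor(1-11\varepsilon)n\log n/2\rfloor,\qquad t_2=t_1+\lfloor(1-\varepsilon/2)n\log n/2\rfloor .$$

*Few vertices stay low.* A vertex of $P$ with $m<L$ neighbours in $K$ gains at least $(2-o(1))m/n$ new such neighbours per round in expectation. Apply Lemma 2.4 with $p=1-\varepsilon/100$. For $0\le s\le t_2-t_1$, the expected number of low vertices at time $t_1+s$ is at most $n^{1-0.98\varepsilon+o(1)}e^{-2s/n}$.

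The number of low vertices never increases. Applying Markov's inequality whenever $s$ is a multiple of $n$, we find that whp for all $s$ in this range,
$$\text{at most }n^{1-0.9\varepsilon}e^{-2s/n}\text{ vertices are low at time }t_1+s.\tag{3.4}$$
In particular, no vertex is low at time $t_2$.

*Some vertex starts late.* A vertex of degree one gains a neighbour with probability at most $(2+o(1))/n$ per round. No walk joins two such vertices, so the number of them lost in a round is a count. By Lemma 2.5, whp some $v\in P$ still has degree one at time $t_1$.

*This vertex does not catch up.* Let $a$ and $b$ be the numbers of neighbours of $v$ in $K$ and in $P$. While $v$ has no low neighbour, their expected increments are at most
$$\frac{(2+o(1))a}n+\frac{2b}L\qquad\text{and}\qquad\frac{(2+o(1))ka}{n^2}+\frac{2kb}{L^2},$$
respectively. Hence $Y=a+n^{5\varepsilon}b$ has expected increment at most $(2+o(1))Y/n$. By the maximal inequality for supermartingales, whp $Y\le n^{o(1)}e^{2s/n}$ at all times $t_1+s\le t_2$, until $v$ first has a low neighbour.

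In any such round, a given vertex becomes adjacent to $v$ with probability at most $3Y/n^2$. By (3.4), the probability that $v$ gains a low neighbour is therefore at most $n^{-1-0.9\varepsilon+o(1)}$ per round. So whp this does not happen by time $t_2$, and at that time $d(v)\le n^{1-\varepsilon/2+o(1)}$.

*The last edges take long.* Thus whp at least $n/2$ edges are missing at time $t_2$, and no vertex is low. From then on every pair has weight at most
$$\frac{2n}{(n-k-1)^2}+\frac{2k}{L^2}=\frac{2+o(1)}n.$$
By Lemma 2.5, whp an edge is still missing $\lfloor(1-\varepsilon)n\log n/2\rfloor$ rounds later. The three periods add up to at least $(3/2-7\varepsilon)\,n\log n$. ∎

### 3.5 Proof of Theorem 1.4: pull on strongly connected digraphs

In this subsection neighbours and degrees are out-neighbours and out-degrees, unless stated otherwise. Theorem 1.4 follows by applying the next two lemmas in turn. The first is proved by a multiscale argument of the kind used in percolation theory.

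**Lemma 3.8.** *Wvhp the diameter is at most $2n^{4/5}$ after $O(n^2)$ rounds.*

*Proof.* Every walk has weight at least $n^{-2}$. We may therefore let each vertex $x$ choose, in each round, an independent uniform pair $(w,y)\in V^2$, in such a way that $x$ draws $(x,w,y)$ whenever this is a walk.

Fix a directed path and name its vertices $0,1,2,\dots$ in order. Consider the slower process that starts from the arcs of this path. It adds the arc $(x,y)$ when $x$ chooses $(w,y)$ with $x<w<y$ and the arcs $(x,w)$ and $(w,y)$ are present. All its arcs are also present in pull.

Call $y-x$ the *length* of the pair $(x,y)$, and call $[x,y]$ its *span*. Whether a pair is present depends only on the choices made in its span. We measure time in units of $n^2$ rounds. A pair with $c$ available middle vertices is then added at rate $c$.

Let $\ell_0$ be a large constant and $\ell_{j+1}=\ell_j^4$. We claim that there are uniformly bounded times $t_j$ such that every pair of length in $[\ell_j,3\ell_j]$ is missing at time $t_j$ with probability at most $\ell_j^{-100}$. For $j=0$ a large constant $t_0$ will do.

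For the induction step, write $\ell=\ell_j$ and let $(a,b)$ have length in $[\ell^4,3\ell^4]$. The interval $[a,b]$ contains at most $\ell^6$ pairs of length in $[\ell,3\ell]$. By independence, the probability that five of them with disjoint spans are missing at time $t_j$ is at most $\ell^{-470}$. Otherwise, remove from $[a,b]$ the spans of a maximal disjoint family of such missing pairs. At most five *clean* intervals remain, in which all pairs of length in $[\ell,3\ell]$ are present.

We now perform $O(\ell)$ steps. With suitable implicit constants, each fails with probability at most $\ell^{-500}$.

Suppose that all pairs of length in $[\ell,R]$ inside the clean intervals are present, where $R\ge3\ell$. Then each pair of length in $(R,3R/2]$ inside a clean interval has at least $R/4$ available middle vertices. All these pairs are added in time $O(\log\ell/R)$. So after total time $O(\log\ell/\ell)$, all pairs of length at least $\ell$ inside the clean intervals are present. Any two vertices of $[a,b]$ are then joined by an increasing path with at most $h=20\ell$ arcs.

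The longest clean interval has at least $\ell^4/6$ vertices. In it choose intervals $W_1<\dots<W_{2h+4}$ with $s=\lfloor\ell^3/300\rfloor$ vertices each, separated by gaps of length $\ell$. All forward arcs between different $W_i$ are present.

Suppose that every vertex of $W_i$ has an arc to $v$, and that $(v,y)$ is an arc. Each vertex of $W_i$ gains an arc to $y$ at rate at least $1$. So in time $O(\log\ell/\sqrt s)$ at least $\sqrt s$ of them do. Each vertex of $W_{i-1}$ then gains an arc to $y$ at rate at least $\sqrt s$, and in time $O(\log\ell/\sqrt s)$ all of them do.

We start with $i=2h+3$ and a vertex $v\in W_{2h+4}$, and repeat this along a path with at most $h$ arcs from $v$ to $b$. In the end every vertex of some $W_i$ with $i\ge h+3$ has an arc to $b$. The same argument in the reverse direction gives arcs from $a$ to all vertices of some $W_{i'}$ with $i'\le h+2$. In time $O(\log\ell/s)$, the vertex $a$ then gains arcs to all of $W_i$, and finally to $b$.

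The total time is $O(h\log\ell/\sqrt s)=O(\ell^{-1/2}\log\ell)$, which is summable over $j$. The total failure probability is below $\ell^{-400}$. This proves the claim.

Choose $j$ with $n^{1/5}\le\ell_j\le n^{4/5}$, and apply the claim to one path between each ordered pair of vertices. Wvhp all pairs of length $\ell_j$ on these paths are present at time $t_j$. The diameter is then at most $n/\ell_j+\ell_j\le2n^{4/5}$. ∎

**Lemma 3.9.** *If the diameter is at most $h$, then wvhp the digraph is complete after $O(hn\log^2n)$ rounds.*

*Proof.* As in the proof of Proposition 3.1, the minimum degree reaches $k_0$ after $O(\log^3n)$ rounds. It now suffices to show that it grows from any $\delta\ge k_0$ to $\min\{(1+\eta/2)\delta,\,n-1\}$ within $O(hn\log n)$ rounds.

Fix a vertex $u$ of smaller degree than this target. Define $A$, $Q$, $\sigma$ and light vertices as in Subsection 3.1. Lemma 3.2 and (3.2) remain valid with the same proofs, which do not use $\delta\le n/10$. So we may assume that $\sigma$ does not occur in the period considered.

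Each vertex of $Q$ has arcs to all but $0.0101\delta$ vertices of $A$. By double counting, all but $0.03\delta$ vertices of $Q$ have at least $\delta/2$ in-neighbours in $Q$. Let $Q'$ be the set of these vertices. Each of them has at least $0.47\delta$ in-neighbours in $Q'$. Call a vertex *popular* if it has at least $\delta/4$ in-neighbours in $Q'$.

Let $v$ be popular, let $(v,y)$ be an arc, and suppose that $y$ is not popular and has $m-1$ in-neighbours in $Q'$. If $m>1$, let $w$ range over these in-neighbours. If $m=1$, let $w=v$. By (3.2), each such $w$ has at least $\delta/5$ light in-neighbours $x\in Q'\setminus\{y\}$ with no arc to $y$. Every walk $(x,w,y)$ of this kind has weight at least $1/(2\delta n)$. Hence $m$ gains a count of mean at least $m/(40n)$ per round. By Lemma 2.4, wvhp $y$ becomes popular within $O(n\log n)$ rounds.

All vertices of $Q'$ are popular from the start, so all vertices are popular after $h$ such periods. From then on, while $u$ is light, it gains an arc to any given vertex with probability at least $1/(8n)$ per round. After $O(n\log n)$ more rounds, wvhp $d(u)\ge\min\{2\delta,n-1\}$. ∎
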